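\documentclass[a4paper,runningheads]{llncs}
\usepackage{amssymb,amsmath,booktabs}
\newtheorem{observation}{Observation}
\newcommand{\bigoh}{\mathcal{O}}
\DeclareMathOperator{\ubt}{ubt}

\title{Upward Planar Graphs Have\\ Polylogarithmic Upward Book Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An \emph{upward $k$-page book embedding} of a directed acyclic graph is a topological order of its vertices together with a partition of its edges into $k$ \emph{pages}, none of which contains two edges with alternating endpoints. We study how many pages an upward planar graph needs, a problem that goes back to a 1989 question of Nowakowski and Parker on planar posets. The best known upper bound for $n$ vertices is $\bigoh(n^{2/3}\log^{2/3}n)$. We show that $\bigoh(\log^3 n\log\log n)$ pages always suffice, and that $n$ can be replaced by the vertex cover number. Given an upward planar drawing, such an embedding can be computed in expected polynomial time.
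\end{abstract}

\section{Introduction}

A \emph{book embedding} arranges the vertices of a graph on a line, the \emph{spine}, and distributes the edges among half-planes, the \emph{pages}, each of which must be free of crossings. For a directed acyclic graph (DAG) $G=(V,E)$, one also requires all edges to point in the same direction along the spine. Formally, an \emph{upward $k$-page book embedding} is a pair $\langle\prec,\sigma\rangle$, where $\prec$ is a topological order of $G$ and $\sigma\colon E\to\{1,\dots,k\}$ assigns different pages to edges $ab$ and $a'b'$ whenever $a\prec a'\prec b\prec b'$. The least such $k$ is the \emph{upward book thickness} $\ubt(G)$, also called the \emph{page number} or \emph{stack number} of $G$.

The difficulty of a book embedding problem depends on how much freedom the vertex order has. Bhore, Ganian, Montecchiani and N\"ollenburg~\cite{BGMN} considered the two extremes, a free order and a fixed order. They gave fixed-parameter algorithms for both in terms of the vertex cover number $\tau$, starting from the fact that $\tau$ pages suffice for every order. The free case has since been extended to treedepth~\cite{DGGGW}. Upward embeddings lie between these extremes. Deciding whether $\ubt(G)\le2$ is NP-complete~\cite{BDFGMR}, and computing $\ubt(G)$ is fixed-parameter tractable in $\tau$~\cite{BDMN}.

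Undirected planar graphs need at most four pages~\cite{Yan}, whereas a planar DAG on $n$ vertices may need $\lfloor n/2\rfloor$~\cite{HP}. The natural directed counterpart of planar graphs is the class of \emph{upward planar} graphs, which have a crossing-free drawing with all edges rising strictly from tail to head. It contains the diagrams of planar posets, for which Nowakowski and Parker~\cite{NP} asked in 1989 whether the page number is bounded. Constant bounds are known for special families, such as series-parallel planar posets~\cite{AR}, upward planar $3$-trees~\cite{FFR,NoP} and outerplanar DAGs~\cite{JMU2}. For the whole class, Frati, Fulek and Ruiz-Vargas~\cite{FFR} ranked even an $o(n)$ bound among the most important problems on linear layouts. Jungeblut, Merker and Ueckerdt~\cite{JMU1} obtained the first such bound, $\bigoh(n^{2/3}\log^{2/3}n)$, by combining bounds in terms of the width and the height. They also constructed an upward planar graph that needs five pages. To our knowledge their upper bound has not been improved, even for planar posets.

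\smallskip\noindent\textbf{Our Results.}
We reduce the upper bound from polynomial to polylogarithmic. For every upward planar graph $G$ with $n$ vertices and vertex cover number $\tau$, we prove that:
\begin{enumerate}
\item $G$ has a topological order in which every set of pairwise crossing edges has size $\bigoh(\log^3 n)$;
\item $\ubt(G)=\bigoh(\log^3 n\log\log n)$, so the same bound holds for planar posets; and
\item $\ubt(G)=\bigoh(\log^3\tau\log\log\tau)$.
\end{enumerate}
All three proofs give expected polynomial-time algorithms when an upward planar drawing is part of the input. We prove no lower bound, and in particular we do not decide whether a constant number of pages suffices.

Result~1 is the core of the paper. Result~2 follows from it by a theorem of Davies~\cite{Dav}, and Result~3 by removing twins as in the kernelizations of~\cite{BDMN,BGMN}. To prove Result~1, we sweep a visibility representation of $G$ from bottom to top with a curve. When the curve passes a vertex $v$, it consists of $\bigoh(\log n)$ pieces of \emph{west lines} to the left of $v$ and $\bigoh(\log n)$ pieces of \emph{east lines} to the right of $v$. These lines are random paths with a \emph{slope}. Many pairwise crossing edges would force a west line and an east line to share many disjoint edges. We show that this is unlikely for lines of different slopes, and we build the sweep recursively using only $\bigoh(\log n)$ slopes.

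Dual systems of coalescing paths that run in opposite directions appear in the work of T\'oth and Werner~\cite{TW}, and families of flow lines indexed by an angle appear in the work of Miller and Sheffield~\cite{MS}. These ideas inspired our lines, but we use no results from either paper.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:lines} defines the lines and bounds the number of edges they share. Section~\ref{sec:order} constructs the order and proves Results~1--3, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

For integers $p,q$, let $[p,q]$ be the set of integers $i$ with $p\le i\le q$. Graphs are simple, and an edge $ab$ leads from its \emph{tail} $a$ to its \emph{head} $b$. In a topological order $\prec$, the edge $ab$ \emph{spans} $v$ if $a\prec v\prec b$. Two edges \emph{cross} if their four endpoints are distinct and alternate. A \emph{twist} is a set of pairwise crossing edges, and is in particular a matching. The crossing relation defines a circle graph whose cliques are the twists and whose proper colorings are the page assignments. We can therefore use the following result.

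\begin{theorem}[Davies~\cite{Dav}]\label{thm:davies}
A circle graph with clique number $\omega\ge2$ can be colored with at most $2\omega\log_2\omega+2\omega\log_2\log_2\omega+10\omega$ colors, and such a coloring can be found in polynomial time.
\end{theorem}

Let $G$ be an upward planar graph with $n$ vertices and $m\le 3n$ edges. We may assume that it has no isolated vertices. By Di Battista and Tamassia~\cite{DT}, $G$ has a \emph{visibility representation}, which can be computed in polynomial time from an upward planar drawing. Here the vertices are disjoint horizontal segments, and each edge $ab$ is a vertical segment that rises from $a$ to $b$ and touches no other vertex. After lengthening the vertex segments slightly and perturbing, no two vertices have the same height and no two edges have the same abscissa.

Let $h(v)$ be eight times the rank of $v$ from the bottom, so that $h(v)\in\{8,16,\dots,8n\}$. Number the edges $e_1,\dots,e_m$ from west to east. The integers $0,\dots,m$ are \emph{positions}, and \emph{step $i$} connects positions $i-1$ and $i$ across the edge $e_i$. The \emph{extent} of $v$ is $[\ell_v,r_v]$, where $e_{\ell_v+1}$ is the first and $e_{r_v}$ the last edge incident to $v$. We need only one property of the representation.

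\begin{observation}\label{obs:vis}
If $e_i=ab$ and $\ell_v<i\le r_v$, then $h(v)$ does not lie strictly between $h(a)$ and $h(b)$.
\end{observation}

A \emph{curve} is an integer-valued function $C$ on an interval of positions that avoids all vertices. This means that for each $v$, on the positions of the extent of $v$ at which $C$ is defined, either always $C\ge h(v)$ ($v$ is \emph{below} $C$) or always $C<h(v)$ ($v$ is \emph{above} $C$). The pointwise maximum and minimum of two curves are curves. We say that $C$ \emph{meets} $e_i=ab$ if $h(a)\le C(i)<h(b)$. Positions $i-1$ and $i$ lie in the extents of both $a$ and $b$, so this can equally be tested at position $i-1$ when $C$ is defined at both.

\section{Lines in a Visibility Representation}\label{sec:lines}

Fix a positive integer $T$. The elements of $[-T,T]$ are called \emph{slopes}. Each vertex $v$ receives a \emph{threshold} $\rho(v)\in[-T,T]$. The \emph{state} of $v$ at slope $t$ is \emph{up} if $\rho(v)\le t$, and \emph{down} otherwise.

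\subsection{Definition and Basic Properties}

For an edge $e_i=ab$, put $\alpha=h(a)+2$ and $\beta=h(b)-2$, so that $\alpha<\beta$. For each slope $t$ we define a map $f_i^t$ on the even integers and a map $g_i^t$ on the odd integers. Both fix every integer outside $[\alpha,\beta]$. On $[\alpha,\beta]$ they are given by the following table.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
states at slope $t$ & $f_i^t(y)$ & $g_i^t(z)$\\
\midrule
$b$ up & $\alpha$ & $\beta+1$\\
$b$ down, $a$ up & $\alpha$ if $y<\beta$;\ \ $\beta$ if $y=\beta$ & $\beta-1$\\
$b$ down, $a$ down & $\beta$ & $\alpha-1$\\
\bottomrule
\end{tabular}
\end{center}

\begin{observation}\label{obs:maps}
The maps $f_i^t$ and $g_i^t$ are non-decreasing. As $t$ grows, $f_i^t(y)$ does not increase and $g_i^t(z)$ does not decrease. For even $y$ and odd $z$, we have $f_i^t(y)<z$ if and only if $y<g_i^t(z)$.
\end{observation}
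\begin{proof}
The first statement is clear, and the second holds because increasing $t$ can only lead to a higher row of the table. If $y$ or $z$ lies outside $[\alpha,\beta]$, both inequalities are equivalent to $y<z$. Otherwise both are true in the first row, both are equivalent to $y<\beta$ in the second, and both are false in the third.\qed
\end{proof}

A \emph{west line} $w$ of slope $t$ starts at some position with an even height and continues westward by the rule $w(i-1)=f_i^t(w(i))$. An \emph{east line} $z$ of slope $t$ starts with an odd height and continues eastward by the rule $z(i)=g_i^t(z(i-1))$. The restriction of a line to an interval is again called a line. A step at $e_i=ab$ only moves heights within the open interval from $h(a)$ to $h(b)$, so lines are curves by Observation~\ref{obs:vis}.

\begin{observation}\label{obs:heights}
Let $v$ be a vertex, and consider lines and states of slope $t$.
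\begin{enumerate}
\item[(a)] A west line attains the height $h(v)$ only if it starts at this height.
\item[(b)] An east line can jump to $h(v)-1$ only from a height less than $h(v)-2$, at an edge with head $v$, and only if $v$ is up. It can jump to $h(v)+1$ only from a height greater than $h(v)+2$, at an edge with tail $v$, and only if $v$ is down.
\item[(c)] If $\ell_v<i\le r_v$, then $f_i^t$ fixes $h(v)$ and $g_i^t$ fixes $h(v)-1$. Moreover, $f_i^t$ fixes $h(v)-2$ if $v$ is down, and $h(v)+2$ if $v$ is up.
\end{enumerate}
\end{observation}
\begin{proof}
For (a) and (b), inspect the table entries modulo $8$. For (c), Observation~\ref{obs:vis} shows that the interval $[\alpha,\beta]$ of $e_i$ contains neither $h(v)$ nor $h(v)-1$. It contains $h(v)-2$ only if $v$ is the head of $e_i$, and $h(v)+2$ only if $v$ is the tail. These heights are then $\beta$ and $\alpha$, respectively, and the table applies.\qed
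\end{proof}

We extend slopes to more general curves. If $C(i-1)$ and $C(i)$ are even, then $C$ has \emph{slope at least $t$} at step $i$ if $C(i-1)\le f_i^t(C(i))$. If both are odd, the condition is $C(i)\ge g_i^t(C(i-1))$. \emph{Slope at most $t$} is defined by the reverse inequalities. By Observation~\ref{obs:maps}, slope at least $t$ implies slope at least $t'$ for all $t'<t$, and similarly for upper bounds. A curve $A$ is \emph{steeper} than $B$ at step $i$ if, for some $t$, $A$ has slope at least $t$ and $B$ has slope at most $t$.

\begin{lemma}\label{lem:compare}
Let $A$ and $B$ be curves, each of constant parity on $\{i-1,i\}$.
\begin{enumerate}
\item[(a)] If $A$ is steeper than $B$ at step $i$ and at least one of them is odd, then $A(i-1)\ge B(i-1)$ implies $A(i)\ge B(i)$.
\item[(b)] If $A$ is steeper than $B$ at step $i$ and at least one of them is even, then $A(i)\le B(i)$ implies $A(i-1)\le B(i-1)$.
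\item[(c)] If $A$ and $B$ have the same parity, then every slope bound that holds for both at step $i$ holds for their maximum and their minimum.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f=f_i^t$ and $g=g_i^t$. If the parities agree, all statements follow from the monotonicity of $f$ and $g$. Otherwise the curves are never equal, so (a) and (b) are contrapositives. If $A$ is odd and $A(i-1)>B(i-1)$, then $f(B(i))<A(i-1)$, and Observation~\ref{obs:maps} gives $B(i)<g(A(i-1))\le A(i)$. If $A$ is even and $A(i)<B(i)$, then $A(i)<g(B(i-1))$, and hence $A(i-1)\le f(A(i))<B(i-1)$.\qed
\end{proof}

\subsection{Lines of Different Slopes Share Few Edges}

By Lemma~\ref{lem:compare}, a west line and an east line change their vertical order at most once. The next lemma rests on the idea that, if their slopes differ, each new edge met by both gives them a chance to do so. Put
\[
N=2(m+1)^2(8n+2)^2(2T+1)^2\quad\text{and}\quad \mu=10\,(2T+1)^2\ln(2N).
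\]

\begin{lemma}\label{lem:share}
Choose the thresholds independently and uniformly at random. With probability at least $1/2$, the following holds for all west lines $w$ and east lines $z$ with heights in $[0,8n+1]$. If their slopes $s$ and $t$ differ, then every matching of edges met by both lines has size at most $\mu/(s-t)^2$.
\end{lemma}
\begin{proof}
A \emph{configuration} consists of an interval $[p,q]$, slopes $s\ne t$, starting heights for $w$ at $q$ and for $z$ at $p$, and a designation of one line as the lower one. There are at most $N$ configurations. A configuration is \emph{realized} if the designated line is the lower one on all of $[p,q]$. An edge $e_i$ is \emph{shared} if $p<i\le q$ and both lines meet it.

Let $\varepsilon=|s-t|/(2T+1)$ and $k=\lceil\varepsilon^{-2}\ln(2N)\rceil$. We show for each configuration that
\begin{equation}\label{eq:bad}
\Pr[\text{realized, and no $2k$ vertices cover all shared edges}]\le(1-\varepsilon^2)^k\le\tfrac1{2N}.
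\end{equation}
This suffices. With probability at least $1/2$ none of these events occurs. The common domain of any two lines splits into at most two intervals on which their order is constant, and each interval gives a realized configuration. Adding the edge at the first position of each interval, we obtain the bound $4k+2\le\mu/(s-t)^2$.

\smallskip\noindent\emph{Set-up.}
Fix a configuration. If $s<t$ (the \emph{upward} case), the designated lower line is the \emph{explorer}; the \emph{near end} of an edge is its tail, and the \emph{near side} of a line is the side below it. If $s>t$ (the \emph{downward} case), the designated upper line is the explorer; the near end is the head, and the near side is the side above. The word \emph{far} refers to the other end or side. The other line is the \emph{barrier}.

Condition on the states of all vertices at the slope of the barrier. This determines the barrier. From now on, states refer to the slope of the explorer. The \emph{favorable} state is down if the explorer has the smaller slope, and up otherwise. The states remain independent, and each is favorable with probability at least $\varepsilon$. Indeed, a vertex whose state at the barrier's slope is favorable stays favorable. For any other vertex, $|s-t|$ of the at most $2T+1$ remaining thresholds make it favorable.

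Call $v$ \emph{special} if $h(v)$ differs by at most one from one of the two starting heights. There are at most two special vertices.

Suppose that the explorer meets $e_i=ab$ and has height $y$ just before taking step $i$, so that $\alpha-2\le y\le\beta+1$. The step is \emph{live} if, given $y$ and the state of the near end, a favorable far end would take the explorer to the \emph{target} listed below. The last column follows from the table defining $f_i^t$ and $g_i^t$.
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l@{\quad}l}
\toprule
explorer & case & favorable & target & the step is not live exactly if\\
\midrule
$w$ & upward & down & $\beta$ & $y=\alpha-2$, or $y<\beta$ and $a$ is up\\
$w$ & downward & up & $\alpha$ & $y=\alpha-2$, or $y=\beta$ and $b$ is down\\
$z$ & upward & up & $\beta+1$ & $y=\alpha-1$\\
$z$ & downward & down & $\alpha-1$ & $y=\beta+1$, or $y>\alpha$ and $b$ is up\\
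\bottomrule
\end{tabular}
\end{center}

\begin{claim}
(i) The outcome of a step that is not live does not depend on the state of the far end. (ii) If neither end is special and the near end is favorable, then the step is live. (iii) If the edge is shared, the step is live, and the far end is favorable and not special, then the configuration is not realized.
\end{claim}
\begin{proof}[of the Claim]
Statement (i) is read off the two tables. For (ii), Observation~\ref{obs:heights}(a) excludes $y=\alpha-2=h(a)$. Observation~\ref{obs:heights}(b) excludes $y=\alpha-1$ in the third row and $y=\beta+1$ in the fourth. The other listed situations have an unfavorable near end.

For (iii), suppose that the configuration is realized. In the third row, $z(i)=\beta+1>w(i)$, a contradiction. In the fourth row, $w(i)\ne h(a)$ because $a$ is not special, so $z(i)=\alpha-1<w(i)$, again a contradiction.

In the first row, $w(i-1)=h(b)-2$. Since $z$ is above $w$ and meets $e_i$, we have $z(i-1)=h(b)-1$. As $b$ is not special, $z$ jumped to this height at a step $j$ with $p<j<i$. By Observation~\ref{obs:heights}(b), $e_j$ has head $b$ and $z(j-1)<h(b)-2$. The vertex $b$ is down for $w$, so Observation~\ref{obs:heights}(c) keeps $w$ at height $h(b)-2$ up to position $j-1$. There it is above $z$, a contradiction.

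In the second row we similarly get $w(i-1)=h(a)+2$ and $z(i-1)=h(a)+1$, and a step $j<i$ at an edge with tail $a$ such that $z(j-1)>h(a)+2$. Since $a$ is up for $w$, we have $w(j-1)=h(a)+2<z(j-1)$, a contradiction.\qed
\end{proof}

\noindent\emph{Exploration.}
Let $B$ be the set of edges $e_i$ with $p<i\le q$ that the barrier meets. Reveal the states of the special vertices, and then follow the explorer from its start through $[p,q]$. A step at an edge that it does not meet requires no information. At an edge $e$ that it meets, proceed as follows.
\begin{enumerate}
\item If the near end $u$ of $e$ is unrevealed, look for an edge of $B$ that has not yet been passed (possibly $e$), has near end $u$, and has an unrevealed far end. If there is one, reveal both its ends; they form a \emph{trial}. Otherwise reveal only $u$.
\item If the step is live and the far end of $e$ is unrevealed, reveal it. If $e\in B$, this vertex alone forms a \emph{trial}.
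\end{enumerate}
By (i), this determines the step. A trial \emph{succeeds} if all its vertices are favorable. Each trial is selected before its vertices are revealed, so the probability that there are at least $k$ trials and the first $k$ fail is at most $(1-\varepsilon^2)^k$.

Assume that the configuration is realized. Then every trial fails. For a trial of Rule~2 this is (iii). For a trial of Rule~1, the vertex $u$ is on the near side of the explorer. Hence the explorer passes between $u$ and the barrier at the selected edge of $B$, so this edge is shared. Success would contradict (ii) and (iii).

It remains to show that every shared edge $e$ has an end that is special or belongs to a trial. Let $u$ and $v$ be its near and far end, neither of them special, and consider the moment just after the step at $e$.

Suppose that $v$ has been revealed. It is on the far side of the explorer, so it is not the near end of an edge met by the explorer. Thus it was revealed in a trial of Rule~1, or by Rule~2 as the far end of some edge $e'$. In the latter case the barrier passes between the explorer and $v$, so $e'\in B$ and $v$ formed a trial.

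Suppose that $v$ has not been revealed. The vertex $u$ has been revealed, and it is not the far end of any edge met by either line. So it was revealed as a near end by Rule~1. At that time $e$ was an eligible edge, and hence $u$ belongs to a trial.

With fewer than $k$ trials, at most $2+2(k-1)=2k$ vertices cover the shared edges. This proves~\eqref{eq:bad}.\qed
\end{proof}

\section{Constructing the Vertex Order}\label{sec:order}

A \emph{cut} is a curve on $[0,m]$ that is even on an initial segment (its \emph{even part}) and odd on the rest (its \emph{odd part}). Either part may be empty. A \emph{lens} is a pair of cuts $C\le D$ that are equal wherever they have the same parity. The positions where they differ form an interval, the \emph{support}. On the support, one cut is even and the other odd. Both are even to its west and both are odd to its east.

A lens \emph{contains} the vertices that are above $C$ and below $D$; their extents lie in the support. It is \emph{$\lambda$-bounded} if both cuts have slope at least $-\lambda$ and at most $\lambda$ at all steps within the support. A \emph{piece} of a cut is an interval of positions on which the cut coincides with a specified line.

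Our plan is to divide a lens at a pivot vertex, as in quicksort, and to recurse. The regions above and below the pivot need not be lenses. We will cut them into lenses using only a constant number of further slopes.

\subsection{Subdividing a Lens}

Fix a slope $\theta$. For a vertex $v$, let $W_v$ be the west line of slope $\theta$ that starts at position $r_v$ with height $h(v)$. Let $Z_v$ be the east line of slope $\theta$ that starts at $\ell_v$ with height $h(v)-1$. By Observation~\ref{obs:heights}(c), both are constant on the extent of $v$.

Let $K_v^+$ follow $W_v$ on $[0,r_v]$ and $Z_v$ elsewhere, and let $K_v^-$ follow $Z_v$ on $[\ell_v,m]$ and $W_v$ elsewhere. No vertex other than $v$ separates the heights $h(v)$ and $h(v)-1$. Hence $K_v^+$ and $K_v^-$ are cuts, and every other vertex is on the same side of both.

\begin{lemma}\label{lem:pivot}
Every nonempty $X\subseteq V$ contains a vertex $v$ such that at most $\frac34|X|$ vertices of $X\setminus\{v\}$ lie on either side of $K_v^\pm$.
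\end{lemma}
\begin{proof}
Let $u\ne v$ and $r_u\le r_v$. Then $u$ is below $K_v^\pm$ if and only if $W_v(r_u)>Z_u(r_u)$. Each of these two lines is steeper than the other, so by Lemma~\ref{lem:compare} they never change order. The condition is therefore equivalent to $h(v)>Z_u(r_v)$, that is, to $v$ being above $K_u^\pm$. Thus the relation ``$u$ is below $K_v^\pm$'' is a tournament on $X$.

Any $k$ vertices of a tournament include one of in-degree at least $(k-1)/2$. So fewer than $|X|/2$ vertices have in-degree less than $|X|/4-1$, and the same holds for out-degrees. Any remaining vertex is a valid choice.\qed
\end{proof}

\begin{lemma}\label{lem:split}
Let $(C,D)$ be a $\lambda$-bounded lens containing $\nu\ge1$ vertices, where $\lambda+8\le T$. In polynomial time one can find a chain of cuts $C=C_0\le\dots\le C_k=D$ with the following properties.
\begin{enumerate}
\item[(a)] Consecutive cuts form $(\lambda+8)$-bounded lenses.
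\item[(b)] One of them, the \emph{pivot lens} $(F_v^-,F_v^+)$, contains a single vertex $v$. The cut $F_v^+$ is even on $[0,r_v]$, and $F_v^-$ is odd on $[\ell_v,m]$. Every other lens contains at most $\frac34\nu$ vertices.
\item[(c)] The even part of each $C_i$ is an initial segment of the even part of $C$ or $D$, followed by at most three new pieces. Its odd part consists of at most three new pieces, followed by a final segment of the odd part of $C$ or $D$. All new pieces lie in the support of $(C,D)$.
\item[(d)] In each part, at most one new piece belongs to a \emph{pivot line} $W_v$ or $Z_v$, whose slope has absolute value $\lambda+4$. The other new pieces have absolute slope in $\{\lambda+2,\lambda+6\}$ if they are even, and in $\{\lambda+1,\lambda+3,\lambda+5,\lambda+7\}$ if they are odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $[p,q]$ be the support. Assume first that $C$ is even and $D$ is odd on it, and put $\theta=\lambda+4$.

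\smallskip\noindent\emph{The pivot.}
Choose $v$ by applying Lemma~\ref{lem:pivot} to the vertices contained in the lens. On the extent of $v$ we have $C\le Z_v<W_v\le D$, and within the support both lines are steeper than $C$ and $D$. Lemma~\ref{lem:compare} gives two facts.
\begin{itemize}
\item On $[p,r_v]$ we have $W_v<D$, and the positions with $W_v\le C$ form an initial segment.
\item On $[\ell_v,q]$ we have $Z_v>C$, and the positions with $Z_v\ge D$ form a final segment.
\end{itemize}
Put $F_v^\pm=\max(C,\min(K_v^\pm,D))$. Within the support, these curves equal $w:=\max(C,W_v)$ where $K_v^\pm$ is even, and $\min(D,Z_v)$ where it is odd. The even curve $w$ has slope between $-\lambda$ and $\theta$ on $[p,r_v]$. Thus $F_v^-$ and $F_v^+$ are cuts that satisfy (c) and (d), and they form a $\theta$-bounded lens containing only $v$. By the choice of $v$, property (b) will hold however we subdivide the rest.

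\smallskip\noindent\emph{The region above the pivot.}
Write $F=F_v^+$, and let $j$ be its first odd position (or $m+1$ if there is none). The extent of $v$ contains exactly one of $j-1$ and $j$; call it $c$. We will use only that $F(c)$ is the larger of the two consecutive integers $w(c)$ and $Z_v(c)$. A step $i$ is \emph{west of $c$} if $i\le c$, and \emph{east of $c$} otherwise. Fix slopes
\[
\lambda\le s_1\le s_2\le\theta\le s_3\le s_4,\quad\text{namely}\quad(s_1,s_2,s_3,s_4)=(\theta-3,\theta-2,\theta+1,\theta+2).
\]

We repeatedly lower a cut $U$ with $F\le U\le D$, splitting off one lens at a time. We maintain an interval $I=[p',q']\subseteq[p,q]$ with $p'\le j\le q'+1$ and two invariants.
\begin{enumerate}
\item[(I1)] $F<U$ on $I$ and $F=U$ elsewhere, and $U$ has constant parity on $I$.
\item[(I2)] Within $I$, the slope of $U$ is at least $-\lambda$. If $U$ is odd on $I$, its slope is at most $s_3$ west of $c$ and at most $s_1$ east of $c$. If $U$ is even on $I$, its slope is exactly $s_4$ west of $c$ and exactly $s_2$ east of $c$.
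\end{enumerate}
Initially $U=D$. The invariants hold because $F<D$ on $[p,j-1]$ by parity, and the positions with $Z_v\ge D$ form a final segment. Note that on $I$ we always have $F=w$ before position $j$, and $F=Z_v$ from $j$ on, since $F<U\le D$.

If $F$ and $U$ have opposite parities throughout $I$, then $(F,U)$ is a $(\lambda+8)$-bounded lens and we stop. Otherwise we define a curve $L$ according to the two cases below, and we let $U'$ equal $\max(F,L)$ on $I$ and $F$ elsewhere.

\smallskip\noindent\emph{Case 1: $U$ is odd on $I$.}
Then $q'\ge j$. Let $L$ start at $q'$ with the even height $U(q')-1$ and run westward, as a line of slope $s_2$ east of $c$ and of slope $s_4$ west of $c$. Since $F(q')$ and $U(q')$ are distinct odd numbers, $L(q')>Z_v(q')$. We apply Lemma~\ref{lem:compare}(b) three times.
\begin{itemize}
\item $L$ is steeper than $U$, so $L<U$ on $I$.
\item East of $c$, $Z_v$ is steeper than $L$. So $L>Z_v$ on $[c,q']$, and hence $L(c)\ge F(c)$.
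\item West of $c$, $L$ is steeper than $w$. So the positions in $[p',j-1]$ with $L\le w$ form an initial segment.
\end{itemize}
On $I$, therefore, $U'$ equals $\max(w,L)$ up to $c$ and $L$ from $c$ on, so it is even. It exceeds $F$ exactly on an interval $I'=[p'',q']$ with $p''\le j$, where it equals $L$.

\smallskip\noindent\emph{Case 2: $U$ is even on $I$.}
Then $p'<j$. Let $L$ start at $p'$ with the odd height $U(p')-1>w(p')$ and run eastward, as a line of slope $s_3$ west of $c$ and of slope $s_1$ east of $c$. We apply Lemma~\ref{lem:compare}(a) three times.
\begin{itemize}
\item $U$ is steeper than $L$, so $L<U$ on $I$.
\item West of $c$, $L$ is steeper than $w$. So $L>w$ on $[p',c]$, and hence $L(c)\ge F(c)$.
\item East of $c$, $Z_v$ is steeper than $L$. So the positions in $[j,q']$ with $Z_v\ge L$ form a final segment.
\end{itemize}
On $I$, therefore, $U'$ equals $L$ up to $c$ and $\max(Z_v,L)$ from $c$ on, so it is odd. It exceeds $F$ exactly on an interval $I'=[p',q'']$ with $q''\ge j-1$, where it equals $L$.

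\smallskip
In both cases $F\le U'\le U$, and $U'$ avoids every vertex. This is clear for a vertex on the same side of $F$ and $U$. Any other vertex has its extent in $I$, where $U'$ is a maximum of two curves. Since $F$ is even west of $I$ and odd east of $I$, the curve $U'$ is a cut.

The cuts $U'$ and $U$ have opposite parities on $I$ and agree elsewhere. So $(U',U)$ is a lens, and it is $(\lambda+8)$-bounded by (I2) and Lemma~\ref{lem:compare}(c). The cut $U'$ arises from $F$ by substituting at most two pieces of $L$ on $I'$, which gives (c) and (d). Finally, $U'$ and $I'$ satisfy the invariants, and we continue with them. Each round decreases $\sum_i(U(i)-F(i))$, so the process stops after polynomially many rounds.

\smallskip\noindent\emph{The remaining cases.}
The construction above the pivot used only the stated properties of $F$, Lemma~\ref{lem:compare}, the alternation of even and odd heights, and the freedom to start a line of any slope at any point. These facts are preserved by the half-turn that exchanges above with below, west with east, and even with odd, while keeping slopes. (It exchanges parts (a) and (b) of Lemma~\ref{lem:compare}.) The half-turn yields the subdivision between $C$ and $F_v^-$. There the even curves $L$ receive the slopes $s_1,s_3$ and the odd ones $s_2,s_4$, so we choose $(s_1,s_2,s_3,s_4)=(\theta-2,\theta-1,\theta+2,\theta+3)$ to satisfy (d).

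The same facts are preserved by exchanging above with below and negating all slopes. This handles a lens in which $C$ is odd and $D$ is even on the support, with pivot lines of slope $-(\lambda+4)$.\qed
\end{proof}

\subsection{Bounding the Twists}

Put $T=8(1+\lfloor\log_{4/3}n\rfloor)$, so that $\mu=\bigoh(\log^3n)$, and fix thresholds for which the conclusion of Lemma~\ref{lem:share} holds. The constant cuts $0$ and $8n+1$ form a $0$-bounded lens that contains all vertices. We give it \emph{depth} $1$.

To each lens of depth $d$ that contains a vertex and is not a pivot lens, we apply Lemma~\ref{lem:split} with $\lambda=8(d-1)$. The resulting lenses have depth $d+1$, and the new pieces have \emph{level} $d$. Such a lens of depth $d$ contains at most $(3/4)^{d-1}n$ vertices, so $\lambda+8\le T$ always holds. At most $n$ lenses are subdivided, since each subdivision produces a new pivot.

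In the end we have one chain of cuts in which each vertex $v$ lies in its own pivot lens $(F_v^-,F_v^+)$. Let $\prec$ order the vertices as these lenses occur from bottom to top.

\begin{observation}\label{obs:order}
The order $\prec$ is topological, and every edge that spans $v$ is met by both $F_v^-$ and $F_v^+$.
\end{observation}
\begin{proof}
Let $e_i=ab$. If $b$ is below a cut $C$, then $C(i)\ge h(b)>h(a)$, so $a$ is below $C$ as well. Applied to $F_b^+$, this gives $a\prec b$. If $a\prec v\prec b$, then $a$ is below and $b$ is above both $F_v^-$ and $F_v^+$, so both cuts meet $e_i$.\qed
\end{proof}

The two initial cuts meet no edges, so we ignore their pieces. By induction, Lemma~\ref{lem:split} gives the following.

\begin{observation}\label{obs:levels}
From west to east, the levels of the pieces are non-decreasing in the even part of a cut and non-increasing in its odd part. Each part has at most three pieces of any level. The cuts of a lens of depth $d$ only have pieces of level less than $d$. Pieces of levels $d\ne d'$ have slopes that differ by at least $8|d-d'|-6\ge|d-d'|$. An even and an odd piece of the same level have different slopes unless both belong to pivot lines.
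\end{observation}

\begin{lemma}\label{lem:pair}
Let $u,u'$ be vertices, and let $M$ be a matching of edges $e_i$ that span both $u$ and $u'$ and satisfy $\ell_{u'}\le i\le r_u$. Then $|M|\le44\mu$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:order} and Lemma~\ref{lem:split}(b), each $e_i\in M$ is met at position $i$ by an even piece $P$ of $F_u^+$ and an odd piece $Q$ of $F_{u'}^-$. Let $\Delta$ be the level of $P$ minus the level of $Q$. As $i$ grows, the first level does not decrease and the second does not increase. Thus $\Delta$ determines both levels, and at most nine pairs $(P,Q)$ occur for each value of $\Delta$.

By Lemma~\ref{lem:share} and Observation~\ref{obs:levels}, a pair with $\Delta\ne0$ accounts for at most $\mu/\Delta^2$ edges of $M$. A pair with $\Delta=0$ accounts for at most $\mu$ edges, unless both pieces belong to pivot lines. These pairs contribute at most $9\mu(1+\pi^2/3)<39\mu$ edges in total.

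At most one pair remains. In it, $P$ belongs to $W_v$ and $Q$ to $Z_{v'}$, where $v$ and $v'$ are the pivots of lenses $\Lambda$ and $\Lambda'$ of the same depth $d$.

If $\Lambda=\Lambda'$, the common positions of $P$ and $Q$ lie in the extent of $v$. An edge $e_i=ab$ met there by both satisfies $h(a)<h(v)<h(b)$, so $i=\ell_v$ by Observation~\ref{obs:vis}. Hence there is at most one such edge.

If $\Lambda\ne\Lambda'$, one of these lenses lies below the other. Let $H$ be the cut of $\Lambda$ that faces $\Lambda'$. At every common position of $P$ and $Q$, the height of $H$ lies between theirs, so $H$ meets every edge that both of them meet. These positions lie in the support of $\Lambda$. There $H$ has constant parity and consists of at most three pieces of each level less than $d$. Apply Lemma~\ref{lem:share} to each of these pieces together with $P$ if $H$ is odd, and with $Q$ if $H$ is even. This accounts for at most $3\mu\sum_{\delta\ge1}\delta^{-2}<5\mu$ edges.\qed
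\end{proof}

We can now state Results~1 and~2.

\begin{theorem}\label{thm:main}
Every $n$-vertex upward planar graph $G$ has a topological order whose twists have size $\bigoh(\log^3n)$, and $\ubt(G)=\bigoh(\log^3n\log\log n)$. Given an upward planar drawing of $G$, such an order and such a book embedding can be computed in expected polynomial time.
\end{theorem}
\begin{proof}
Consider a twist with respect to $\prec$, and let $e_i$ and $e_j$ be its edges of smallest and largest index. Every other edge $e_k$ of the twist crosses both. It therefore spans an endpoint $u'$ of $e_i$ and an endpoint $u$ of $e_j$, and $\ell_{u'}<i<k<j\le r_u$. There are four choices for $(u,u')$, so by Lemma~\ref{lem:pair} the twist has at most $176\mu+2=\bigoh(\log^3n)$ edges. Theorem~\ref{thm:davies} gives the bound on the number of pages.

The algorithm draws random thresholds, constructs $\prec$, and computes a largest twist, that is, a maximum clique of a circle graph~\cite{Gav}. All of this takes polynomial time for any thresholds. It repeats until the twist has at most $176\mu+2$ edges. By Lemma~\ref{lem:share}, the expected number of rounds is at most two.\qed
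\end{proof}

Result~3 follows by reducing $G$ to a subgraph of size $\bigoh(\tau)$.

\begin{corollary}\label{cor:vc}
An upward planar graph $G$ with vertex cover number $\tau$ satisfies $\ubt(G)=\bigoh(\log^3\tau\log\log\tau)$. Given an upward planar drawing, such an embedding can be computed in expected polynomial time.
\end{corollary}
\begin{proof}
Take a vertex cover $X$ of size at most $2\tau$, obtained from a maximal matching. Call two vertices outside $X$ \emph{twins} if they have degree at most two, the same in-neighbors and the same out-neighbors. Let $G^*$ be the subgraph that retains one representative of each twin class and all other vertices. By planarity, there are $\bigoh(\tau)$ twin classes and $\bigoh(\tau)$ vertices outside $X$ of degree at least three. So $G^*$ has $\bigoh(\tau)$ vertices.

Order $G^*$ by Theorem~\ref{thm:main}, and replace each representative by its class, placed consecutively. This is a topological order of $G$. Map the edges of a twist of $G$ to the corresponding edges of $G^*$. The images are distinct and share no vertex of $X$, and each representative lies on at most two of them. Hence at least half of the images form a matching, which is a twist of $G^*$. Twists of $G$ thus have size $\bigoh(\log^3\tau)$, and Theorem~\ref{thm:davies} applies.\qed
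\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}

We have shown that upward planar graphs, and hence planar posets, have upward book embeddings with polylogarithmically many pages.

The assumption of planarity cannot be relaxed to one crossing per edge. To see this, place $a_i$ at $(i,i)$ and $b_i$ at $(i,2k+i)$ for $i\in[1,k]$, and draw the paths $a_1\cdots a_k$ and $b_1\cdots b_k$ and the edges $a_ib_i$. Add a directed path along the segment from $a_k$ to $b_1$, with one vertex between any two consecutive edges $a_ib_i$. The drawing is upward, has fewer than $3k$ vertices, and crosses each edge at most once. Yet the $k$ edges $a_ib_i$ form a twist in every topological order.

The main problem left by this work is the exact order of growth of the upward book thickness. Our bound on twists loses two logarithmic factors through the number of slopes and one through the union bound, and we do not claim that it is tight. A deterministic choice of the lines might both improve it and derandomize the algorithm. We also ask whether the bounds of Jungeblut, Merker and Ueckerdt~\cite{JMU1}, which are linear in the width and almost linear in the height, can be made polylogarithmic in these parameters, as Corollary~\ref{cor:vc} does for the vertex cover number.

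\end{document}
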